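\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\arabic{enumi})}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Rg}{\mathcal{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\oB}{\overline{B}}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\Cp}{Cap}

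\title{\large\bf Cut times of symmetric Markov processes\\ under heat kernel estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study cut times of symmetric Markov processes whose heat kernel satisfies
two-sided estimates with volume exponent $\nu$ and walk dimension $\beta$.
We prove that every such diffusion with $\beta<\nu+1$ has, with positive
probability, a set of cut times of positive Hausdorff dimension. The condition is
sharp. For sub-Gaussian diffusions on geodesic spaces one always has
$\beta\le\nu+1$, and for each $\nu\ge1$ there is a diffusion with $\beta=\nu+1$
and no cut times. Thus the cut points found by Burdzy on Brownian paths also exist
on the Sierpi\'nski gasket, on all generalized Sierpi\'nski carpets, and for
uniformly elliptic diffusions with measurable coefficients. When
$\beta<\nu<2\beta$, that is, when points are polar with a power Green kernel and
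the reference measure is of $L^2$-Kato class, jumps are allowed and the dimension
of the set of cut times lies almost surely between $\nu/\beta-1$ and
$\nu/(2\beta)$. The proofs measure time by the capacity of the range and use
neither self-similarity nor intersection exponents.
\end{abstract}

{\it Keywords}: Dirichlet form, heat kernel, cut time, cut point,
$L^p$-Kato class, capacity, Beurling estimate, Hausdorff dimension,
stable-like process, Sierpi\'nski gasket, Sierpi\'nski carpet

{\it Mathematics Subject Classification (2020)}: Primary 60G17, 60J45, 60J46;
Secondary 31C25, 35K08, 28A80.

\section{Introduction}\label{sec:intro}

Let $(X_t)_{t\ge0}$ be a continuous path and $T>0$. A time $t\in\,]0,T[$ is
called a \emph{cut time} of $X[0,T]$ if
\[
X[0,t[\ \cap\ X]t,T]=\emptyset .
\]
If the path is nowhere locally constant, removing the \emph{cut point} $X_t$
disconnects the trace. For Brownian motion, existence was decided by Dvoretzky,
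Erd\H os and Kakutani in the lowest and in high dimensions, and by Burdzy in
between.

\begin{thm}[\cite{DEK50,DEK61,Bu}]\label{thm:Burdzy}
Almost surely, Brownian motion on $\R^d$ has no cut times if $d=1$, and has cut
times if $d=2,3$. If $d\ge4$, every time is a cut time.
\end{thm}

\noindent
The size of the set of cut times was found later.

\begin{thm}[\cite{La96,La98,LSW}]\label{thm:Lawler}
For $d=2,3$, the cut times of Brownian motion have Hausdorff dimension
$1-\zeta_d$, where $\zeta_d$ is the intersection exponent. One has $\zeta_2=5/8$
and $1/4<\zeta_3<1/2$.
\end{thm}

These theorems use the scaling and the Euclidean symmetries of Brownian motion.
We ask what remains of them for an $\m$-symmetric Markov process on a metric space
of which one only knows that its heat kernel satisfies
\begin{equation}\label{eq:HK}
\frac1{t^{\nu/\beta}}\Phi_1\Big(\frac{d(x,y)}{t^{1/\beta}}\Big)\le p_t(x,y)\le
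\frac1{t^{\nu/\beta}}\Phi_2\Big(\frac{d(x,y)}{t^{1/\beta}}\Big)
\end{equation}
for small $t$. Intersections of paths are governed by the $L^p$-Kato class
$S_K^{\,p}$ of Mori \cite{Mo}, which consists of the measures $\mu$ with
\[
\lim_{t\to0}\sup_x\int\Big(\int_0^tp_s(x,y)\,\dd s\Big)^p\mu(\dd y)=0 .
\]
Kuwae and Mori characterized this class under \eqref{eq:HK}, and obtained the
following for the reference measure.

\begin{thm}[{\cite[Corollary~3.3]{KM}}]\label{thm:KM}
Under \eqref{eq:HK} and the life time, volume and integrability conditions of
{\rm\cite{KM}}, $\m\in S_K^{\,p}$ if and only if $\nu-p(\nu-\beta)>0$.
\end{thm}

\noindent
For $p=2$ this reads $\nu<2\beta$. It is the general form of the threshold
between $d=3$ and $d=4$ in Theorem~\ref{thm:Burdzy}. It gives no information on
the other threshold, between $d=1$ and $d=2$, where cut times appear.

\bigskip

The aim of this paper is to locate that threshold. One might expect it at
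$\nu=\beta$, where points become polar. We show that it is at $\nu=\beta-1$. Our
first main theorem (Theorem~\ref{Th1}) treats $\nu>\beta$ and allows jumps. It
bounds the dimension of the cut times from both sides in terms of $\nu/\beta$
alone. Our second main theorem (Theorem~\ref{Th2}) gives cut times of positive
dimension for every diffusion with $\nu\le\beta<\nu+1$, although such a diffusion
hits points when $\nu<\beta$. Theorem~\ref{Th3} and Corollary~\ref{cor:sharp} show
that $\beta=\nu+1$ cannot be included.

Here is the idea. Let $F$ be the range of an independent path started from $\m$.
At the time when $X$ first hits $F$, the past of $X$ is disjoint from $F$. If $X$
went on along $F$, this would be a cut time. Averaging over $F$ amounts to
measuring time by the growth of the capacity of the range. We divide this measure
by the probability of escaping from the past. The first moment is then explicit,
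and the second moment reduces to one inequality for a fixed compact set
(Theorem~\ref{Th4}). For $\nu\le\beta$ this inequality needs a Beurling estimate.
That estimate can fail at local cut points of the space, and we prove it outside a
set too small to matter (Theorem~\ref{Th6}).

Testing a path against an independent two-sided path goes back to Lawler's
computation of the exponent for one walk avoiding two others
\cite[Chapter~3]{La91}. For Brownian motion on $\R^3$, our bounds are the ones that
follow from this computation and Theorem~\ref{thm:Lawler}; see also \cite{BL}. The
porosity argument in Lemma~\ref{lem:pinch} is related to the theory of snowflake
metrics \cite{TW}. For transient Markov chains, the existence of infinitely many
cut times at large times is studied in \cite{JP,BGS,HH}, and Halberstam and
Hutchcroft \cite{HH} prove it whenever the spectral dimension exceeds two. Those
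results concern neither the dimension of the cut times nor recurrent processes. We
know of no earlier existence result for cut times on the gasket or on carpets.

Section~\ref{sec:prelim} contains the assumptions and some standard estimates. The
main theorems are stated in Section~\ref{sec:main}, and the criteria behind them
in Section~\ref{sec:criteria}. All of these are proved in Section~\ref{sec:proof}.
Section~\ref{sec:ex} gives examples.

\section{Preliminary}\label{sec:prelim}

Let $(E,d)$ be a locally compact separable metric space, $\m$ a Radon measure with
full support, and $(\E,\F)$ a regular symmetric Dirichlet form on $L^2(E;\m)$. Let
$\X=(X_t,\PP_x)$ be the associated Hunt process, with filtration $(\M_t)$. We
suppose that $\X$ has, from every starting point, a jointly measurable symmetric
transition density $p_t(x,y)$ which satisfies the Chapman--Kolmogorov equation
everywhere. We call $\X$ a \emph{diffusion} if its paths are continuous. Our
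reference for Dirichlet forms and Hunt processes is \cite{FOT}.

Fix $\nu,\beta>0$ and put
\[
\gamma:=\beta-\nu .
\]
The following two assumptions are in force throughout.

\medskip\noindent
{\bf(A1) (Conservativeness and tails)} {\it $\X$ is conservative, and}
\[
\lim_{L\to\infty}\ \sup_{x\in E,\ 0<t\le1}\PP_x\big(d(x,X_t)\ge Lt^{1/\beta}\big)=0 .
\]

\noindent
{\bf(A2) (Heat kernel estimates)} {\it There are positive decreasing functions
$\Phi_1,\Phi_2$ on $[0,+\infty[$ with $\int_1^\infty s^{\nu-1}\Phi_2(s)\,\dd s<+\infty$
such that \eqref{eq:HK} holds for all $x,y\in E$ and $t\in\,]0,1]$.}

\medskip
This is the setting of \cite{KM} for conservative processes, with a tail condition
in place of the volume bound used there. The tail condition follows from (A2) if
$\m(B_r(x))\le Cr^\nu$ for all $r>0$.

Constants $c,C$ depend only on the data in (A1) and (A2), unless we say otherwise.
For $\rho\in\,]0,1]$, the process $X_{\rho^\beta t}$ on
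$(E,d/\rho,\rho^{-\nu}\m)$ satisfies (A1) and (A2) with the same data. We refer to
this as \emph{scaling}.

Open and closed balls are denoted by $B_r(x)$ and $\oB_r(x)$. We set
\begin{gather*}
D_A:=\inf\{t\ge0\mid X_t\in A\},\qquad
\tau(x,r):=\inf\{t\ge0\mid d(x,X_t)\ge r\},\\
g(x,y):=\int_0^\infty e^{-t}p_t(x,y)\,\dd t,\qquad
I(\mu):=\iint g\,\dd\mu\,\dd\mu .
\end{gather*}
The closure $\Rg_t$ of $X[0,t]$ is compact. For closed $F$, quasi-left continuity
gives, almost surely,
\begin{equation}\label{eq:entry}
X_{D_F}\in F\ \text{ if }D_F<+\infty,\qquad \Rg_v\cap F=\emptyset\ \text{ for }v<D_F .
\end{equation}

\begin{defn}[Cut times]
$\Cut(T)$ is the set of $t\in\,]0,T[$ such that $X_u\notin\Rg_v$ whenever
$v<t<u\le T$. The set of cut times of $X[T_1,T_2]$, defined in the same way, is
denoted by $\Cut(T_1,T_2)$.
\end{defn}

For continuous paths this agrees with the definition in Section~\ref{sec:intro}.
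The set $\Cut(T)$ is closed in $]0,T[$. We write $\dim$ for Hausdorff dimension.

\begin{lem}\label{lem:basic}
Let $r,t,s\in\,]0,1]$.
\begin{enumerate}
\item $\m(B_r(x))\ge cr^\nu$ and $\m(B_{Lr}(x))\le r^\nu/\Phi_1(L)$. Hence a ball
of radius $Lr$ contains at most $C(L)$ points at mutual distances at least $r$.
\item $\PP_x(\tau(x,Lt^{1/\beta})\le t)\to0$ as $L\to\infty$, uniformly in $x$ and
$t$. We fix $L_0\ge1$ for which this probability is at most $1/4$.
\item $\Rg_T$ is covered by $N_r$ closed balls of radius $L_0r$, where
$\EE_x[N_r]\le C(1+T)r^{-\beta}$.
\item If $\X$ is a diffusion, then $\PP_x(\tau(x,nL_0t^{1/\beta})\le t)\le4^{-n}$.
There is a constant $H\ge1$ such that, with probability at least $3/4$,
$d(X_u,X_v)\le H|u-v|^{1/(2\beta)}$ for all $u,v\in[0,1]$.
\item $g(x,y)\ge c$ if $d(x,y)\le2$. For $\gamma<0$, $g(x,y)\ge c\,d(x,y)^\gamma$
if $d(x,y)\le1$. For $\gamma=0$, $g(x,y)\le C(1+\log^+d(x,y)^{-1})$. For
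$\gamma>0$, $g\le C$.
\item $\EE_x\int_0^s\!\int_0^sg(X_u,X_v)\,\dd u\,\dd v$ is at most
$Cs^{3-\nu/\beta}$ if $\beta<\nu<2\beta$, and at most $Cs^2\log(e/s)$ if
$\nu=\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For the upper bound, integrate the lower bound in \eqref{eq:HK}. For the lower
bound, combine (A1) with $p_t\le\Phi_2(0)t^{-\nu/\beta}$.

(2) If $\tau:=\tau(x,Lt^{1/\beta})\le t$, then $d(x,X_t)$ or $d(X_\tau,X_t)$ is at
least $Lt^{1/\beta}/2$. Apply (A1) and the strong Markov property.

(3) Restart the process whenever it has moved by $L_0r$ or has run for time
$r^\beta$. Each step lasts $r^\beta$ with conditional probability at least $3/4$.

(4) A continuous path that moves by $nL_0t^{1/\beta}$ within time $t$ makes $n$
successive moves of size $L_0t^{1/\beta}$, each within time $t$. The second claim
follows from the first by a union bound over dyadic intervals.

(5) Integrate \eqref{eq:HK} in $t$, and use $p_t\le\Phi_2(0)$ for $t\ge1$.

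(6) Integrate the bound
$\EE_z[g(z,X_w)]=\int_0^\infty e^{-v}p_{v+w}(z,z)\,\dd v
\le C\int_0^\infty e^{-v}((v+w)\wedge1)^{-\nu/\beta}\dd v$.
\end{proof}

Let $\xi$ be an exponential time of mean one, independent of $\X$. For a compact
set $K$, the \emph{escape probability} is
\[
h_K(x):=\PP_x(\xi<D_K)=\EE_x[1-e^{-D_K}],\qquad h_x:=h_{\{x\}} .
\]
It vanishes on $K$ and is positive outside $K$. Let $\QQ$ be the distribution of
$\Rg_\xi$ under $\PP_\m$. This is a $\sigma$-finite measure on compact sets, and we
denote its variable by $F$. For Borel $A$ put
\[
\Cp(A):=\QQ(F\cap A\ne\emptyset)=\int_E\EE_x[e^{-D_A}]\,\m(\dd x).
\]
For compact $K$, the function $1-h_K$ is a quasi-continuous version of the
$1$-equilibrium potential of $K$. Since $\X$ is conservative, $\Cp(K)$ is the usual
$1$-capacity \cite[Sections~2.2, 4.2]{FOT}.

\begin{lem}\label{lem:energy}
Let $K\subset K'$ be compact, where $K$ may be empty. Then $f:=h_K-h_{K'}\in\F$ and
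$\E_1(f,f)=\Cp(K')-\Cp(K)$. If $\mu$ is a finite measure on $K'$ with
$I(\mu)<+\infty$, then
\[
\Big(\int h_K\,\dd\mu\Big)^2\le\big(\Cp(K')-\Cp(K)\big)I(\mu).
\]
\end{lem}

\begin{proof}
The first claim follows from $\E_1(1-h_{K'},1-h_K)=\Cp(K)$. The $1$-potential
$U_1\mu\in\F$ has energy $I(\mu)$, and
$\int h_K\,\dd\mu=\int f\,\dd\mu=\E_1(f,U_1\mu)$.
\end{proof}

\section{Main theorems}\label{sec:main}

Our first main theorem concerns $\nu>\beta$. It does not require continuous paths.

\begin{thm}\label{Th1}
Suppose that {\rm(A1)} and {\rm(A2)} hold, and let $x\in E$.
\begin{enumerate}
\item If $\nu\ge2\beta$, then $\PP_x$-a.s.\ $\Cut(T)=\,]0,T[$ for all $T>0$.
\item If $\beta<\nu<2\beta$, then $\PP_x$-a.s., for all $T>0$,
\[
\frac\nu\beta-1\le\dim\Cut(T)\le\frac\nu{2\beta}.
\]
\end{enumerate}
\end{thm}

Part (1) is essentially known (see \cite{FS}) and is included to complete the
picture. In terms of the critical Kato exponent $p_*=\nu/(\nu-\beta)$ of
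Theorem~\ref{thm:KM}, the bounds in (2) are $1/(p_*-1)$ and $p_*/(2(p_*-1))$.

Our second main theorem is the principal result of the paper.

\begin{thm}\label{Th2}
Suppose that $\X$ is a diffusion satisfying {\rm(A1)} and {\rm(A2)} with
$\nu\le\beta<\nu+1$. There is $\theta>0$, depending only on the data in these
assumptions, such that the following hold for every $x\in E$.
\begin{enumerate}
\item $\PP_x(\dim\Cut(T)\ge\theta)>0$ for every $T>0$.
\item $\PP_x$-a.s., every open interval of times contains $T_1<T_2$ with
$\dim\Cut(T_1,T_2)\ge\theta$.
\item $\PP_x$-a.s., $\dim\Cut(T)\le\nu/(2\beta)$ for all $T>0$.
\end{enumerate}
\end{thm}

In the opposite direction we have the following.

\begin{thm}\label{Th3}
Suppose that $E$ is a real tree and that $\X$ is a recurrent diffusion satisfying
{\rm(A1)} and {\rm(A2)} with $\nu<\beta$. Then, almost surely,
$\Cut(T_1,T_2)=\emptyset$ for all $T_1<T_2$.
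\end{thm}

A diffusion with sub-Gaussian estimates on a geodesic space has
$2\le\beta\le\nu+1$, and every such pair of exponents occurs \cite{GHL,Mu}. So we
obtain a complete answer in terms of the exponents.

\begin{cor}\label{cor:sharp}
Let $2\le\beta\le\nu+1$. The following are equivalent.
\begin{enumerate}
\item Every diffusion satisfying {\rm(A1)} and {\rm(A2)} with exponents
$\nu,\beta$ has cut times with positive probability.
\item Every such diffusion has $\dim\Cut(1)>0$ with positive probability.
\item $\beta<\nu+1$.
\end{enumerate}
\end{cor}

\begin{rem}
For $\nu\le\beta$ our almost sure existence statement is the local one,
Theorem~\ref{Th2}(2). In particular we do not recover the almost sure existence
of global cut times for planar Brownian motion. We make no claim for processes
with jumps when $\nu\le\beta$, and we do not determine the exact dimension.
\end{rem}

\section{Criteria for cut times}\label{sec:criteria}

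The main theorems follow from three results. For a non-empty compact set $K$, a
Borel set $S$ and $t\in\,]0,1]$, put
\[
\Lambda_t(x,K,S):=(\PP_x\otimes\QQ)\big(F\cap K=\emptyset,\
X_u\in F\cap S\text{ for some }u<D_K\wedge t\big).
\]
This is the expected capacity that the part of the path in $S$ adds to $K$ before
time $D_K\wedge t$. The first result bounds it by the escape probability.

\begin{thm}\label{Th4}
Let $\eps>0$ satisfy $\gamma+\eps\ge0$. Suppose that
\begin{equation}\label{eq:hyp}
h_K(z)\le A\big(d(z,K)\wedge t^{1/\beta}\big)^{\gamma+\eps}
\quad\text{for all }z\in S\setminus K .
\end{equation}
Then $\Lambda_t(x,K,S)\le C(\eps)A\,t^{\eps/\beta}h_K(x)$ for all $x\in E$.
\end{thm}

If $\gamma<0$, then \eqref{eq:hyp} holds for every $K$, with $S=E$, $A=1$ and
$\eps=-\gamma$.

The second result produces cut times. Let $[t]_n$ be the largest multiple of
$2^{-n}$ that is strictly smaller than $t$. When $0<D_F<+\infty$, put
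$K_{F,n}:=\Rg_{[D_F]_n}$.

\begin{thm}\label{Th5}
Let $x\in E$, $s\in\,]0,1]$ and $\theta,B>0$. Let $(G_F)$ be a jointly measurable
family of events with $G_F\in\M_{D_F}$ and $G_F\subset\{0<D_F\le s\}$, such that
\[
M:=\int\PP_x(G_F)\,\QQ(\dd F)\in\,]0,+\infty[ .
\]
On $G_F$ define
\[
J_{F,n}(\delta):=\QQ\big(F'\ \big|\ G_{F'}\text{ occurs},\
D_F\le D_{F'}<D_F+\delta,\ X[D_F,D_{F'}]\cap K_{F,n}=\emptyset\big).
\]
Suppose that for all large $n$, all $\delta\in[2^{-n},s]$ and all $F$,
\begin{equation}\label{eq:crit}
\EE_x\big[J_{F,n}(\delta)\mid\M_{D_F}\big]\le B\delta^\theta\,h_{K_{F,n}}(X_{D_F})
\quad\text{on }G_F .
\end{equation}
Then
\[
\PP_x\big(\dim(\Cut(\xi)\cap\,]0,s])\ge\theta\big)\ge\frac{M}{8e^2Bs^\theta}.
\]
\end{thm}

The third result is a Beurling estimate. It supplies \eqref{eq:hyp} when
$0\le\gamma<1$. A \emph{continuum} is a compact connected set.

\begin{thm}\label{Th6}
Let $\X$ be a diffusion and $0\le\gamma<1$. There is $\eps>0$ such that for each
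$\kappa\in\,]0,1[$ there is $A=A(\kappa)$ with the following property. For every
$o\in E$ there is a countable family of balls $B_{\rho_i}(z_i)$, empty if
$\gamma=0$, with $\rho_i\le1/4$ and $\sum_i\rho_i^\gamma\le\kappa$, such that
\[
h_K(z)\le A\,d(z,K)^{\gamma+\eps}
\]
for every $z\in S:=B_1(o)\setminus\bigcup_iB_{\rho_i}(z_i)$ and every continuum
$K$ of diameter at least $\kappa$.
\end{thm}

\section{Proofs of theorems and corollary}\label{sec:proof}

\subsection{Proof of Theorem \ref{Th4}}

For compact $K$, let $R^Kf(y):=\EE_y\int_0^{D_K}e^{-u}f(X_u)\,\dd u$. The kernel
$R^K$ is $\m$-symmetric, and $R^K1=h_K$.

\begin{lem}\label{lem:add}
Let $K$ be compact, possibly empty, and let $\Gamma\subset E\setminus K$ be Borel.
Let $f\ge0$ be bounded and integrable. If $R^Kf\ge1$ and $h_K\le a$ on $\Gamma$,
then
\[
\QQ(F\cap\Gamma\ne\emptyset,\ F\cap K=\emptyset)\le a^2\int f\,\dd\m .
\]
\end{lem}

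\begin{proof}
The left side equals $\PP_\m(D_\Gamma<\xi<D_K)$. Entry times of Borel sets are
approximated by those of compact subsets \cite[Appendix~A.2]{FOT}, so we may take
$\Gamma$ compact. By the strong Markov property, the symmetric kernel
$U:=R^K-R^{K\cup\Gamma}$ is given by
\[
U\varphi(y)=\EE_y\big[e^{-D_\Gamma}R^K\varphi(X_{D_\Gamma});\,D_\Gamma<D_K\big].
\]
Let $w(y):=\EE_y[e^{-D_\Gamma};D_\Gamma<D_K]$. Then $U1\le aw\le a$ and $w\le Uf$.
Hence the left side is
\[
\int U1\,\dd\m\le a\int Uf\,\dd\m=a\int f\,U1\,\dd\m\le a^2\int f\,\dd\m .\qedhere
\]
\end{proof}

We record the case $K=\emptyset$, $a=1$. For $r\le1$, Lemma~\ref{lem:basic}(2)
gives $R^\emptyset\1_{B_{(L_0+2)r}(x)}\ge cr^\beta$ on $\oB_r(x)$. If $\gamma=0$,
the lower bound in \eqref{eq:HK} also gives
$R^\emptyset\1_{B_r(x)}\ge cr^\beta\log(1/r)$ on $\oB_r(x)$. Therefore
\begin{equation}\label{eq:ball}
\Cp(\oB_r(x))\le Cr^{-\gamma},\qquad\text{and}\qquad
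\Cp(\oB_r(x))\le\frac C{\log(1/r)}\quad\text{if }\gamma=0 .
\end{equation}
By Lemma~\ref{lem:basic}(1) and (3), it follows that $\EE_x[\Cp(\Rg_T)]<+\infty$.

\begin{proof}[Proof of Theorem \ref{Th4}]
We sort the points outside $K$ by how long the process started there survives. For
$k\ge0$ let $t_k:=2^{-k}t$ and $r_k:=t_k^{1/\beta}$. Let $E_k$ be the set of
$z\notin K$ for which $k$ is the least index with $\PP_z(D_K>t_k)\ge1/2$. These
sets partition $E\setminus K$. Put $L_1:=2^{1/\beta}L_0$. For $z\in E_k$,
Lemma~\ref{lem:basic}(2) gives
\begin{align}
\PP_z\big(D_K\wedge\tau(z,L_0r_k)>t_k\big)&\ge1/4,\label{eq:survive}\\
\PP_z\big(D_K\wedge t<\tau(z,L_1r_k)\big)&\ge1/4.\label{eq:die}
\end{align}
For \eqref{eq:die} with $k\ge1$, we used $\PP_z(D_K\le t_{k-1})>1/2$. The same
argument shows $d(z,K)\le L_1r_k$ when $k\ge1$. So \eqref{eq:hyp} implies, for all
$k\ge0$,
\begin{equation}\label{eq:Hk}
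h_K\le H_k:=A(L_1r_k)^{\gamma+\eps}\quad\text{on }S\cap E_k .
\end{equation}

For each $k$ choose a maximal $r_k$-separated set $\{z_{k,i}\}_i$ in $E$. For
$l\ge0$ put
\[
\Gamma_{k,l,i}:=S\cap E_k\cap\{2^{-l-1}<h_K\le2^{-l}\}\cap B_{r_k}(z_{k,i}).
\]
These sets cover $S\setminus K$. Hence
\begin{equation}\label{eq:split}
\Lambda_t(x,K,S)\le\sum_{k,l,i}\PP_x(D_{\Gamma_{k,l,i}}<D_K\wedge t)\,
\QQ(F\cap\Gamma_{k,l,i}\ne\emptyset,\ F\cap K=\emptyset).
\end{equation}
By \eqref{eq:survive}, Lemma~\ref{lem:add} applies with $a=2^{-l}$ and with $f$
equal to $4e/t_k$ times the indicator of $B_{(L_0+1)r_k}(z_{k,i})$. So the last
factor in \eqref{eq:split} is at most $C4^{-l}r_k^{-\gamma}$.

We claim that, for fixed $k$ and $l$,
\begin{equation}\label{eq:count}
\sum_i\PP_x(D_{\Gamma_{k,l,i}}<D_K\wedge t)\le C2^lh_K(x).
\end{equation}
By approximation we may keep finitely many $i$ and replace each
$\Gamma_{k,l,i}$ by a compact subset. Let $\Gamma$ be their union and
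$\sigma_1:=D_\Gamma$. Let $\sigma_{n+1}$ be the first entry into $\Gamma$ after the
first exit from $B_{L_1r_k}(X_{\sigma_n})$ following $\sigma_n$. Since
$h_K(x)\ge\EE_x[e^{-\sigma_1}h_K(X_{\sigma_1});\sigma_1<D_K]$, we have
\[
\PP_x(\sigma_1<D_K\wedge t)\le e\,2^{l+1}h_K(x).
\]
By \eqref{eq:die},
\[
\PP_x(\sigma_{n+1}<D_K\wedge t)\le\tfrac34\,\PP_x(\sigma_n<D_K\wedge t).
\]
The points of $\Gamma$ visited before $D_K\wedge t$ lie in the balls
$B_{L_1r_k}(X_{\sigma_n})$ with $\sigma_n<D_K\wedge t$. Each of these balls meets
at most $C$ of the balls $B_{r_k}(z_{k,i})$. This proves \eqref{eq:count}.

By \eqref{eq:Hk}, only those $l$ with $2^{-l}<2H_k$ contribute to
\eqref{eq:split}. Therefore
\[
\Lambda_t(x,K,S)\le Ch_K(x)\sum_{k\ge0}r_k^{-\gamma}H_k
\le C(\eps)A\,t^{\eps/\beta}h_K(x).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{Th5}}

\begin{proof}[Proof of Theorem \ref{Th5}]
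Let
\[
Z_n:=\{t\in\,]0,\xi[\ \mid X_u\notin\Rg_{[t]_n}\text{ for all }u\in[t,\xi]\}.
\]
If $t_n\in Z_n$ converge to $t\in\,]0,\xi[$ along a subsequence, then
$t\in\Cut(\xi)$. Indeed, for $v<t<u\le\xi$ we eventually have $v\le[t_n]_n$ and
$t_n\le u$.

By \eqref{eq:entry}, $X_{D_F}\notin K_{F,n}$ almost surely on $G_F$. So we can
define a random measure on $]0,s]$ by
\[
\mu_n:=\int Y_F\,\delta_{D_F}\,\QQ(\dd F),\qquad
Y_F:=\frac{\1_{G_F}\1_{\{D_F\in Z_n\}}}{h_{K_{F,n}}(X_{D_F})},
\]
where $\delta_{D_F}$ is the unit mass at $D_F$. The strong Markov property and the
lack of memory of $\xi$ give
\begin{equation}\label{eq:cond}
\EE_x[Y_F\mid\M_{D_F}]=e^{-D_F}\1_{G_F}.
\end{equation}
Thus the total mass satisfies $\EE_x[|\mu_n|]\ge M/e$. On $\{D_F\le D_{F'}\}$ we
have
\[
Y_FY_{F'}\le
\frac{\1_{G_F}\1_{\{X[D_F,D_{F'}]\cap K_{F,n}=\emptyset\}}}{h_{K_{F,n}}(X_{D_F})}\,Y_{F'},
\]
and the fraction is determined at time $D_{F'}$. Apply \eqref{eq:cond} to $F'$,
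integrate in $F'$, and use \eqref{eq:crit}. For large $n$ and
$\delta\in[2^{-n},s]$ we obtain
\begin{equation}\label{eq:second}
\EE_x\big[(\mu_n\otimes\mu_n)(|t-t'|<\delta)\big]
\le2\int\EE_x\Big[\frac{\1_{G_F}J_{F,n}(\delta)}{h_{K_{F,n}}(X_{D_F})}\Big]\QQ(\dd F)
\le2BM\delta^\theta .
\end{equation}

With $\delta=s$, the Paley--Zygmund inequality yields
\[
\PP_x\big(|\mu_n|\ge M/(2e)\big)\ge p:=\frac M{8e^2Bs^\theta}.
\]
Fix $\theta'\in\,]0,\theta[$ and put
$W_n:=\iint(|t-t'|\vee2^{-n})^{-\theta'}\mu_n(\dd t)\mu_n(\dd t')$. Summing
\eqref{eq:second} over dyadic $\delta$ shows that $\EE_x[W_n]\le C'$, with $C'$
independent of $n$. Let $\lambda>0$. With probability at least $p-C'/\lambda$,
there are infinitely many $n$ with $|\mu_n|\ge M/(2e)$ and $W_n\le\lambda$.

On this event $|\mu_n|^2\le\lambda$ for those $n$, so a subsequence converges
weakly. The limit is non-zero and has finite $\theta'$-energy. In particular it
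has no atoms, and by the first paragraph it is carried by
$\Cut(\xi)\cap\,]0,s]$. By Frostman's energy criterion this set has dimension at
least $\theta'$. Let $\lambda\to\infty$ and then $\theta'\uparrow\theta$.
\end{proof}

We shall verify \eqref{eq:crit} as follows. For almost every $F'$ counted in
$J_{F,n}(\delta)$, we have $F'\cap K_{F,n}=\emptyset$ by \eqref{eq:entry}.
Moreover, the path restarted at $D_F$ visits $F'$ before time $\delta$ and before
it hits $K_{F,n}$. Suppose that these visits $X_{D_{F'}}$ all lie in a set $S'$
determined by $K_{F,n}$ and $\delta$. Then the strong Markov property gives
\begin{equation}\label{eq:verify}
\EE_x[J_{F,n}(\delta)\mid\M_{D_F}]\le\Lambda_t(X_{D_F},K_{F,n},S')
\quad\text{for }t\in[\delta,1].
\end{equation}

\subsection{Proof of Theorem \ref{Th6}}

In this subsection $\X$ is a diffusion and $\gamma\ge0$. Let $K$ be a continuum
that contains $x$ and a point at distance at least $\rho$ from $x$. The continuous
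function $d(x,\cdot)$ takes every value in $[0,\rho]$ on $K$. So there is a
probability measure $\mu$ on $K$ under which $d(x,\cdot)$ is uniform on
$[\rho/2,\rho]$. It satisfies $\mu(B_r(z))\le4r/\rho$, and
Lemma~\ref{lem:basic}(5) gives
\begin{equation}\label{eq:frost}
\sup_{z\in E}\int g(z,y)\,\mu(\dd y)\le C(\rho).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Th6} for $\gamma=0$]
Let $d(z,K)\le r\le\kappa/2$, and let $x\in K$ be nearest to $z$. Scale so that
$r=1$, and take $\mu$ as above with $\rho=1$. The bounded function
$\int g(\cdot,y)\mu(\dd y)$ is the $1$-potential of a continuous additive
functional that does not increase before $D_K$ \cite[Section~5.1]{FOT}. Hence
\[
c\le\int g(z,y)\,\mu(\dd y)\le C\,\EE_z[e^{-D_K}].
\]
Undoing the scaling, $\PP_z(D_K\le Tr^\beta)\ge2c_1$ for some constants $T\ge1$
and $c_1>0$. By Lemma~\ref{lem:basic}(2), there is a constant $L$ such that
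\[
\PP_z\big(D_K\le Tr^\beta\wedge\tau(z,Lr)\big)\ge c_1\quad\text{if }Tr^\beta\le1 .
\]
Let $\phi(r):=\sup\{h_K(z)\mid d(z,K)\le r\}$. The strong Markov property at
$D_K\wedge Tr^\beta\wedge\tau(z,Lr)$ gives
\[
\phi(r)\le Tr^\beta+(1-c_1)\,\phi((L+1)r)
\quad\text{for }r\le(\kappa/2)\wedge T^{-1/\beta}.
\]
Choose $\eps\in\,]0,\beta[$ with $(1-c_1)(L+1)^\eps<1$. Since $\phi\le1$,
iteration gives $\phi(r)\le Ar^\eps$.
\end{proof}

Now let $\gamma>0$. For $u\in\F$ and $r\le1$, the lower bound in \eqref{eq:HK}
with $t=r^\beta$ gives
\[
\E(u,u)\ge\frac1{2t}\iint(u(x)-u(y))^2p_t(x,y)\,\dd\m\,\dd\m
\ge\frac c{r^{\nu+\beta}}\iint_{d(x,y)<3r}(u(x)-u(y))^2\,\dd\m\,\dd\m .
\]
So the means of $u$ over two balls with radii in $[r/2,r]$, and with centers
within distance $r$, differ by at most $Cr^{\gamma/2}\E(u,u)^{1/2}$. Summing over
dyadic radii, we find that $u$ has a continuous version with
\begin{equation}\label{eq:morrey}
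|u(x)-u(y)|^2\le C\,d(x,y)^\gamma\,\E(u,u)\quad\text{for }d(x,y)\le1 .
\end{equation}
This embedding is well known; see \cite{GHL}.

Since $g$ is bounded, every point has positive capacity, and $g$ is the
reproducing kernel of $(\F,\E_1)$. The kernel
\[
g_x(y,z):=g(y,z)-\frac{g(y,x)g(x,z)}{g(x,x)}
\]
is the density of $R^{\{x\}}$ and the reproducing kernel of
$\{u\in\F\mid u(x)=0\}$. The equilibrium potentials of points are
\cite[Sections~4.2--4.4]{FOT}
\[
\PP_y(D_x<\xi)=\frac{g(y,x)}{g(x,x)},\qquad
\pi_x(y,z):=\PP_y(D_z<D_x\wedge\xi)=\frac{g_x(y,z)}{g_x(z,z)}\quad(z\ne x).
\]
In particular $g(x,y)\le g(y,y)$ and $g_x(y,z)\le g_x(y,y)$. The strong Markov
property gives
\begin{equation}\label{eq:chain}
\pi_x(y,z)\ge\pi_x(y,w)\,\pi_x(w,z).
\end{equation}
Finally, put
\[
\varrho(x,y):=\log\frac{g(x,x)g(y,y)}{g(x,y)^2}.
\]

\begin{lem}\label{lem:green}
Let $\gamma>0$ and $r:=d(x,y)\le1$.
\begin{enumerate}
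\item $g_x(y,y)$ and $\varrho(x,y)$ lie between $cr^\gamma$ and $Cr^\gamma$, and
$h_x(y)\le Cr^\gamma$.
\item For $r\le R\le1$,
\[
\PP_y\big(\tau(x,R)<D_x\wedge\xi\big)\le C(r/R)^\gamma,\qquad
\PP_y\big(\xi\le\tau(x,R)\wedge D_x\big)\le Cr^\gamma R^\nu .
\]
\item $\varrho$ satisfies the triangle inequality. If also $d(x,z)\le1$, then
\[
\varrho(y,x)+\varrho(x,z)-\varrho(y,z)\le Cg_x(y,z).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $g_x(y,y)=\sup\{u(y)^2\mid u(x)=0,\ \E_1(u,u)\le1\}\le Cr^\gamma$ by
\eqref{eq:morrey}. By Lemma~\ref{lem:basic}(2),
\[
cr^\beta\le\int_{B_r(y)}g_x(y,z)\,\m(\dd z)\le Cr^\nu g_x(y,y).
\]
The other claims follow from Lemma~\ref{lem:basic}(5) and
\[
h_x(y)=1-\frac{g(x,y)}{g(x,x)}\le1-e^{-\varrho(x,y)}=\frac{g_x(y,y)}{g(y,y)} .
\]

(2) The expected time spent in $B_{2R}(x)$ before $D_x\wedge\xi$ is
$\int_{B_{2R}(x)}g_x(y,z)\,\m(\dd z)\le Cr^\gamma R^\nu$. This bounds the second
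probability. From a point at distance $R$ from $x$, the same expected time is at
least $cR^\beta$. The first bound follows by the strong Markov property.

(3) The left side equals
$2\log\big(1+g(x,x)g_x(y,z)/(g(y,x)g(x,z))\big)$, and $g_x\ge0$.
\end{proof}

We say that $x$ is \emph{$(r,\delta)$-pinched} if there are points $a,b$ with
\[
d(x,a)=d(x,b)=r,\qquad \pi_x(b,a)<\delta .
\]
Such a point almost separates $a$ from $b$. The next lemma shows that there are
few of them. It is the only place where $\beta<\nu+1$ is used.

\begin{lem}\label{lem:pinch}
Let $0<\gamma<1$. There are constants $q\in\,]0,1[$ and $C_1\ge1$ with the
following property. For each $\eta\in\,]0,1[$ there is $\delta\in\,]0,1[$ such
that, for all $o\in E$ and $r\le1/10$, the $(r,\delta)$-pinched points of $B_r(o)$
are covered by at most $C_1\eta^{-q\gamma}$ balls of radius $\eta r$.
\end{lem}

\begin{proof}
\emph{Step 1. Reduction to fixed $a,b$.} By \eqref{eq:morrey},
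\[
|g_x(a,a')-g_x(a',a')|\le Cd(a,a')^{\gamma/2}g_x(a',a')^{1/2}.
\]
So by Lemma~\ref{lem:green}(1) there is a constant $c_1\le1/2$ such that
$\pi_x(a,a')\ge1/2$ and $\pi_x(a',a)\ge1/2$ whenever $d(x,a)=r$ and
$d(a,a')\le c_1r$. Take a maximal $c_1r$-separated subset of $B_{2r}(o)$. Its size
is bounded independently of $\eta$ and $\delta$. By \eqref{eq:chain}, every
$(r,\delta)$-pinched point of $B_r(o)$ belongs to
\[
W:=\{x\in B_r(o)\mid d(x,a)\ge r/2,\ \pi_x(b,a)<4\delta\}
\]
for some $a,b$ in this subset. It suffices to bound the size $N$ of an
$\eta r$-separated subset of one such $W$.

\emph{Step 2. The set $W$ is almost linearly ordered.} Let $x\ne x'$ be in $W$. We
have $\PP_b(D_x<\xi)\ge c$, and one of $x,x'$ is hit before the other. After
exchanging them if necessary, $\pi_x(b,x')\ge c/2$. Then \eqref{eq:chain} gives
$\pi_x(x',a)\le C\delta$, and hence $g_x(x',a)\le C\delta r^\gamma$. Put
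$\psi:=\varrho(\cdot,a)$. By Lemma~\ref{lem:green}(3),
\[
|\psi(x)-\psi(x')|\le\varrho(x,x')\le|\psi(x)-\psi(x')|+C\delta r^\gamma .
\]
Choose $\delta$ to be a small constant multiple of $\eta^\gamma$. By
Lemma~\ref{lem:green}(1), any two points of the $\eta r$-separated set satisfy
\begin{equation}\label{eq:snow}
c\,d(x,x')^\gamma\le|\psi(x)-\psi(x')|\le C\,d(x,x')^\gamma .
\end{equation}

\emph{Step 3. Gaps.} Let $s_1<\dots<s_N$ be the values of $\psi$ on the separated
set. Consecutive values differ by at least $\ell:=c(\eta r)^\gamma$, and
$s_N-s_1\le Cr^\gamma$. For $i<j$, let $\Delta$ be the largest gap in the block
$s_i,\dots,s_j$. By \eqref{eq:snow} and the triangle inequality for $d$,
\[
(s_j-s_i)^{1/\gamma}\le C\sum_{k=i}^{j-1}(s_{k+1}-s_k)^{1/\gamma}
\le C\Delta^{1/\gamma-1}(s_j-s_i).
\]
As $\gamma<1$, we get $\Delta\ge c_2(s_j-s_i)$ for a constant $c_2\in\,]0,1]$.

Define the length of the block to be $\lambda:=s_j-s_i+\ell/2$, also when $i=j$.
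For $i<j$, splitting the block at its largest gap gives two blocks with
\[
\lambda_1+\lambda_2=\lambda-\Delta+\ell/2\le\lambda-\Delta/2\le(1-c_2/3)\lambda .
\]
Choose $q<1$ with $2^{1-q}(1-c_2/3)^q\le1$. Then
$\lambda_1^q+\lambda_2^q\le\lambda^q$. Splitting down to single points yields
$N(\ell/2)^q\le(Cr^\gamma)^q$, that is, $N\le C\eta^{-q\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th6} for $0<\gamma<1$]
\emph{Step 1. The exceptional set.} Fix $\eta\le1/10$ so small that
$N_1:=C_1\eta^{-q\gamma}$ satisfies $N_1\eta^\gamma\le1/8$. Take $\delta$ from
Lemma~\ref{lem:pinch}, and put $r_j:=\eta^j$. Let $N_2\ge2$ be a constant such that
every ball of radius $2r$, $r\le1$, is covered by $N_2$ balls of radius $\eta r$.
Fix $\vartheta\in\,]0,1[$ with $N_2^\vartheta\le2$.

Call $j$ \emph{free} for $x$ if $x$ is not $(r_j,\delta)$-pinched. Let $V_n$ be the
set of $x\in B_2(o)$ that have fewer than $\vartheta n$ free indices in
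$\{1,\dots,n\}$. Fix the set of free indices, in one of at most $2^n$ ways, and
cover the corresponding points scale by scale. A ball of radius $r_j$ is replaced
by $N_2$ balls of radius $r_{j+1}$ if $j$ is free, and by at most $N_1$ such balls
otherwise. So $V_n$ is covered by at most
\[
2^nN_2\,N_1^nN_2^{\vartheta n}\le N_2\,2^{-n}r_n^{-\gamma}
\]
balls of radius $r_{n+1}$. Enlarge their radii to $2r_n$. The resulting balls, for
all $n\ge n_0$, form the required family if $n_0=n_0(\kappa)$ is large.

Let $z\in S$ and let $K$ be a continuum of diameter at least $\kappa$. Since
$h_K\le1$, we may assume $r_{n+1}<d(z,K)\le r_n$, with $n$ as large as we like in
terms of $\kappa$. Let $x\in K$ be nearest to $z$. Then $x\notin V_n$, since
otherwise $z$ would lie in an enlarged ball. Put $i:=\lceil\vartheta n/2\rceil$.
We may assume $r_i\le\kappa/2$. Then $K$ meets the sphere
$\Sigma_j:=\{y\mid d(x,y)=r_j\}$ for every $j\ge i$.

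\emph{Step 2. A gain at each free index.} Write $\tau_j:=\tau(x,r_j)$. On
$\oB_{r_i}(x)$ define
\[
u(y):=\EE_y[e^{-\tau_i}h_x(X_{\tau_i});\tau_i<D_K],\qquad
v(y):=\EE_y[e^{-\tau_i}h_x(X_{\tau_i});\tau_i<D_x].
\]
Then $u\le v\le h_x$, and $u=0$ on $K$. For a stopping time $\sigma\le\tau_i$,
\begin{equation}\label{eq:harm}
v(y)=\EE_y[e^{-\sigma}v(X_\sigma);\sigma<D_x],\qquad
u(y)\le\EE_y[e^{-\sigma}u(X_\sigma);\sigma<D_x].
\end{equation}
For $j\ge i$, let $M_j\in[0,1]$ be the least constant with $u\le M_jv$ on
$\oB_{r_j}(x)$. It is non-increasing in $j$.

By Lemma~\ref{lem:green}(2), there is a constant $k\ge1$ such that
$\PP_b(\tau_{j-k}<D_x\wedge\xi)\le\delta/2$ for $b\in\Sigma_j$. Let $j\ge i+k$ be
free for $x$. Then
\begin{equation}\label{eq:connect}
\PP_b(D_a<D_x\wedge\xi\wedge\tau_{j-k})\ge\delta/2\quad\text{for all }a,b\in\Sigma_j .
\end{equation}
The function $w:=M_{j-k}v-u$ is non-negative on $\oB_{r_{j-k}}(x)$. Take
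$a\in K\cap\Sigma_j$ and any $b\in\Sigma_j$. Use \eqref{eq:harm} and
\eqref{eq:connect}, first from $b$ with $\sigma=D_a\wedge\tau_{j-k}$, and then from
$a$ with $\sigma=D_b\wedge\tau_{j-k}$. This gives
\[
w(b)\ge\frac\delta2\,w(a)=\frac\delta2\,M_{j-k}v(a)\ge\frac{\delta^2}4\,M_{j-k}v(b).
\]
By \eqref{eq:harm} with $\sigma=\tau_j$, the inequality
$w\ge(\delta^2/4)M_{j-k}v$ extends from $\Sigma_j$ to $\oB_{r_j}(x)$. Thus
\[
M_j\le(1-\delta^2/4)M_{j-k}.
\]

\emph{Step 3. Conclusion.} At least $\vartheta n/2-k-1$ indices in $[i+k,n]$ are
free for $x$. Keeping every $k$-th of them, we obtain $M_n\le Ce^{-cn}$. Since
$h_K\le h_x$, the strong Markov property at $\tau_i$ and Lemma~\ref{lem:green} give
\[
h_K(z)\le\PP_z(\xi\le\tau_i\wedge D_x)+u(z)\le Cr_n^\gamma(r_i^\nu+M_n)
\le Cr_n^{\gamma+\eps}
\]
for a constant $\eps>0$. As $r_n<d(z,K)/\eta$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{Th1}}

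We begin with the upper bound, which also serves for Theorem~\ref{Th2}.

\begin{lem}\label{lem:upper}
Suppose that $\beta\le\nu<2\beta$, or that $\nu<\beta$ and $\X$ is a diffusion.
Then, almost surely, $\dim\Cut(T)\le\nu/(2\beta)$ for all $T>0$.
\end{lem}

\begin{proof}
Since $\Cut(T)\cap\,]0,T'[\,\subset\Cut(T')$ for $T'<T$, it suffices to treat one
$T$, and only the cut times before a fixed $T'<T$. Let $\delta=2^{-n}$ be small and
$t_j:=j\delta$. Consider the indices $j$ with $t_j\le T'$. Put $K_j:=\Rg_{t_j}$ and
$\Delta_j:=\Cp(K_{j+2})-\Cp(K_j)$.

If $]t_j,t_{j+1}]$ contains a cut time, then $X[s,T]$ avoids $K_j$ for every
$s\in\,]t_{j+1},t_{j+2}]$. We have $\PP_y(D_K>t)\le h_K(y)/(1-e^{-t})$. So this
event has probability at most $C'\EE_x[a_j]$, where $C'$ depends on $T-T'$ and
\[
a_j:=\frac1\delta\int_{t_{j+1}}^{t_{j+2}}h_{K_j}(X_s)\,\dd s .
\]
We claim that $a_j^2\le\Delta_jI_j$ for random variables $I_j$ with
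$\EE_x[I_j]\le C\delta^{1-\nu/\beta}\log(e/\delta)$.

If $\nu\ge\beta$, let $I_j$ be the energy of the normalized occupation measure of
$X$ on $[t_{j+1},t_{j+2}]$. The claim follows from Lemmas~\ref{lem:energy} and
\ref{lem:basic}(6). If $\nu<\beta$, the function $h_{K_j}-h_{K_{j+2}}$ vanishes at
$X_{t_j}$ and has $\E_1$-energy $\Delta_j$. Hence
\[
h_{K_j}(X_s)^2\le\Delta_j\,g_{X_{t_j}}(X_s,X_s)\le C\Delta_j\,d(X_{t_j},X_s)^\gamma ,
\]
and the claim follows from Lemma~\ref{lem:basic}(4).

We have $\sum_j\Delta_j\le2\Cp(\Rg_T)$, which is integrable. By the Cauchy--Schwarz
inequality, the expected number of our intervals that contain a cut time is at
most a constant times
\[
\Big(\sum_j\EE_x[I_j]\Big)^{1/2}=O\big(\delta^{-\nu/(2\beta)}\log^{1/2}(e/\delta)\big).
\]
The bound on the dimension follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
(1) By Lemma~\ref{lem:basic}(3) and Fatou's lemma,
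$\liminf_{r\to0}r^\beta N_r<+\infty$ almost surely. Suppose that $\Rg_T$ carries a
probability measure $\mu$ with $I(\mu)<+\infty$. By the Cauchy--Schwarz inequality
and Lemma~\ref{lem:basic}(5),
\[
\frac1{N_r}\le(\mu\otimes\mu)(d\le2L_0r)
\le Cr^{\nu-\beta}\iint_{d\le2L_0r}g\,\dd\mu\,\dd\mu=o(r^\beta),
\]
which is a contradiction. Thus $\Cp(\Rg_T)=0$ almost surely. For $v<u$, the
conditional law of $X_u$ given $\M_v$ is absolutely continuous. So $X[u,+\infty[$
avoids $\Rg_v$ almost surely. Apply this to all rational $v<u$.

(2) The upper bound is Lemma~\ref{lem:upper}. Put $\theta:=\nu/\beta-1$ and let
$s\in\,]0,1]$. We apply Theorem~\ref{Th5} with $G_F:=\{0<D_F\le s\}$. By
\eqref{eq:ball}, points have capacity zero, so $M=\EE_x[\Cp(\Rg_s)]$. Use
Lemma~\ref{lem:energy} with $K=\emptyset$ and with the occupation measure of $X$ on
$[0,s]$. Together with the Cauchy--Schwarz inequality and
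Lemma~\ref{lem:basic}(6), it gives
\[
M\ge\frac{s^2}{Cs^{3-\nu/\beta}}=cs^\theta .
\]
Condition \eqref{eq:crit} holds with a constant $B$, by \eqref{eq:verify} and
Theorem~\ref{Th4} with $S=E$, $\eps=-\gamma$ and $t=\delta$. Hence
\begin{equation}\label{eq:unif}
\PP_x\big(\dim(\Cut(\xi)\cap\,]0,s])\ge\theta\big)\ge c\quad\text{for all }s\in\,]0,1].
\end{equation}

Since $\Cp(\{x\})=0$ and $X_{T'}$ has a density, almost surely $X[T',T]$ stays at a
positive distance from $x$ for all $0<T'<T$. By right continuity at time $0$, the
sets $\Cut(T')$ and $\Cut(T)$ then coincide near $0$. So
\[
\lim_{s\downarrow0}\dim(\Cut(T)\cap\,]0,s])
\]
does not depend on $T$, and is $\M_0$-measurable. It is almost surely constant by
Blumenthal's zero-one law. By \eqref{eq:unif}, the constant is at least $\theta$.
\end{proof}

\subsection{Proofs of Theorems \ref{Th2}, \ref{Th3} and Corollary \ref{cor:sharp}}

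\begin{proof}[Proof of Theorem \ref{Th2}]
Part (3) is Lemma~\ref{lem:upper}. For the rest we apply Theorem~\ref{Th5} with
$s=1$.

\emph{Step 1. The events.} Since $p_1\le\Phi_2(0)$, there is a constant
$\rho\le1/2$ with $\PP_x(\tau(x,\rho)\le1)\ge3/4$. Let $\kappa<\rho/8$ be a small
constant, chosen below. Take $\eps$, $A$ and $S$ from Theorem~\ref{Th6} with $o=x$,
and $H$ from Lemma~\ref{lem:basic}(4). Let $G_F$ be the event that
\begin{gather*}
\tau(x,2\kappa)<D_F\le\tau(x,\rho)\wedge1,\qquad X_{D_F}\in S,\\
d(X_u,X_v)\le H|u-v|^{1/(2\beta)}\quad\text{for all }u,v\le D_F .
\end{gather*}

\emph{Step 2. The first moment.} With probability at least $1/2$, we have
$\tau(x,\rho)\le1$ and the H\"older bound holds on $[0,1]$. Fix such a path. The
continuum $K^*:=\Rg_{\tau(x,\rho)}$ carries a measure $\mu$ as in
\eqref{eq:frost}. By Lemma~\ref{lem:basic}(2), $h_x\ge c$ on the support of $\mu$.
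So Lemma~\ref{lem:energy} gives
\begin{equation}\label{eq:growth}
\QQ\big(0<D_F\le\tau(x,\rho)\big)=\Cp(K^*)-\Cp(\{x\})\ge c_3>0,
\end{equation}
where $c_3$ does not depend on $\kappa$. We must discard those $F$ for which
$D_F\le\tau(x,2\kappa)$ or $X_{D_F}\notin S$.

If $\gamma=0$, then $S=B_1(x)$, and by \eqref{eq:ball} we lose at most
$C/\log(1/(2\kappa))$. Let $\gamma>0$. For $r\le1/4$ and $y\in\oB_{2r}(z)$, the
strong Markov property and Lemma~\ref{lem:green}(1) give
\begin{equation}\label{eq:ballgrowth}
\QQ\big(F\cap\oB_r(z)\ne\emptyset,\ y\notin F\big)
\le\Cp(\oB_1(z))\sup_{\oB_r(z)}h_y\le Cr^\gamma .
\end{equation}
With $y=z=x$, this bounds $\QQ(0<D_F\le\tau(x,2\kappa))$ by $C\kappa^\gamma$. Next
suppose that $D_F>0$ and $X_{D_F}\in B_{\rho_i}(z_i)$. By continuity, the path
enters $\oB_{2\rho_i}(z_i)$ strictly before $D_F$. Its entry point $y$ does not
depend on $F$, and $y\notin F$. By \eqref{eq:ballgrowth}, all such $F$ together
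have measure at most $C\sum_i\rho_i^\gamma\le C\kappa$.

In both cases we can fix $\kappa$ so that the loss is at most $c_3/2$. Then
$M\ge c_3/4$. Also $M\le\EE_x[\Cp(\Rg_1)]<+\infty$.

\emph{Step 3. The second moment.} On $G_F$, the H\"older bound shows that
$K:=K_{F,n}$ is a continuum of diameter at least
$2\kappa-H2^{-n/(2\beta)}\ge\kappa$ for large $n$. Let $\delta\in[2^{-n},1]$. For
$F'$ counted in $J_{F,n}(\delta)$ we have $D_{F'}-[D_F]_n\le2\delta$. So
$X_{D_{F'}}$ lies in
\[
S':=\{z\in S\mid d(z,K)\le H(2\delta)^{1/(2\beta)}\}.
\]
By Theorem~\ref{Th6}, condition \eqref{eq:hyp} holds on $S'$ with
$t=\delta^{1/2}$ and with $A$ replaced by a constant multiple of $A$. Now
\eqref{eq:verify} and Theorem~\ref{Th4} give \eqref{eq:crit} with exponent
$2\theta$, where $\theta:=\eps/(4\beta)$.

By Theorem~\ref{Th5} and scaling, there is a constant $p>0$ such that
\begin{equation}\label{eq:p}
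\PP_x\big(\dim(\Cut(s\xi)\cap\,]0,s])\ge2\theta\big)\ge p
\quad\text{for all }x\in E,\ s\in\,]0,1].
\end{equation}

\emph{Step 4. Proof of (2).} Fix rationals $t<t'$. Starting at $t$, take $N$
consecutive intervals of lengths $s\xi_1,\dots,s\xi_N$, where the $\xi_j$ are
independent copies of $\xi$. By \eqref{eq:p} and the Markov property, with
probability at least $1-(1-p)^N$ the path on one of them has a set of cut times of
dimension at least $2\theta$. With probability tending to one as $s\to0$, they all
lie in $[t,t'[$. Let $s\to0$ and then $N\to\infty$.

\emph{Step 5. Proof of (1).} Take $s<T$ in \eqref{eq:p}. By Fubini's theorem, there
is a deterministic $T_1$ such that $\dim(\Cut(T_1)\cap\,]0,s])\ge2\theta$ with
positive probability. If $T_1\ge T$, we are done. Let $T_1<T$. There is a rational
$v$ such that, with positive probability,
\[
\dim(\Cut(T_1)\cap\,]0,v[)\ge\theta\quad\text{and}\quad\Cut(T_1)\cap\,]v,T_1[\,\ne\emptyset .
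\]
The second condition forces $X_{T_1}\notin\Rg_v$. The cut times before $v$ belong
to $\Cut(T)$ if $X[T_1,T]$ avoids $\Rg_v$. So it remains to see that
$\PP_y(D_K>t)>0$ for compact $K$, $y\notin K$ and every $t>0$.

For small $t'$, the law of $X_{t'}$ on $\{t'<D_K\}$ has a non-zero density in
$L^1\cap L^\infty$. The semigroup of the process killed on $K$ is self-adjoint and
strongly continuous on $L^2(E\setminus K;\m)$, hence injective. So this density
does not vanish at any later time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}]
The process is irreducible and recurrent, and points have positive capacity. So it
hits every point almost surely, from every starting point \cite[Section~4.7]{FOT}.
For $a\ne b$, put $\phi_{a,b}(y):=\PP_y(D_b<D_a)$. This function is continuous by
Lemmas~\ref{lem:green}(1) and \ref{lem:basic}(2). Hence $\phi_{a,b}(X_t)$, started
at a fixed time $v$ and stopped at the next visit to $\{a,b\}$, is a continuous
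martingale. It is therefore a time-changed Brownian motion. By \cite{DEK61}, it
almost surely has no time $t$ at which all earlier values are at most, and all
later values are at least, its value at $t$, with strict inequality at both ends.
We use this for all rational $v$, and for all $a,b$ in a countable set
$\mathcal D$ that meets every non-degenerate arc of $E$.

Suppose that $t\in\Cut(T_1,T_2)$, and put $x:=X_t$. The subtrees $P:=X[T_1,t]$ and
$P':=X[t,T_2]$ meet only at $x$. Neither is a single point, because $\m$ has no
atoms and so the path is constant on no interval. Choose
$a\in\mathcal D\cap P\setminus\{x\}$ and $b\in\mathcal D\cap P'\setminus\{x\}$, and
write $\phi:=\phi_{a,b}$.

Every path from $P$ to $b$, and every path from $P'$ to $a$, passes through $x$. By
the strong Markov property, $\phi\le\phi(x)$ on $P$ and $\phi\ge\phi(x)$ on $P'$.
Moreover $0<\phi(x)<1$. Indeed, if $\phi(x)=0$, then the process started at $x$
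would never reach $b$, and the case $\phi(x)=1$ is symmetric.

Take a rational $v$ slightly after the last visit to $a$ before $t$, so that
$\phi(X_v)<\phi(x)$. The martingale started at $v$ stops on hitting $b$, which
happens in $]t,T_2]$. Then $t$ is a time of the excluded kind.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
Theorems~\ref{Th1} and \ref{Th2} give (3)$\Longrightarrow$(2), and
(2)$\Longrightarrow$(1) is trivial. Let $\beta=\nu+1$. Murugan \cite{Mu} constructs
an unbounded real tree with $\m(B_r(x))\asymp r^\nu$, and a diffusion on it with
two-sided sub-Gaussian estimates of walk dimension $\beta$ for all times. This
diffusion satisfies (A1) and (A2), and it is recurrent since $\nu<\beta$. By
Theorem~\ref{Th3} it has no cut times.
\end{proof}

\section{Examples}\label{sec:ex}

In each example the process is conservative, and the tail condition in (A1)
follows from the upper heat kernel bound and the volume growth.

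\begin{ex}[Uniformly elliptic diffusions and manifolds]
Let $\X$ be generated by $\nabla\cdot(a(x)\nabla)$ on $\R^d$, where $a$ is
symmetric, measurable, bounded and uniformly elliptic. Aronson's estimates
\cite{Ar} give (A2) with $\nu=d$ and $\beta=2$. For $d=3$, almost surely,
\[
\tfrac12\le\dim\Cut(T)\le\tfrac34 ,
\]
whatever the ellipticity constant. For $d=2$, Theorem~\ref{Th2} gives
$0<\dim\Cut(T)\le1/2$ with positive probability. The same holds for Brownian
motion on a complete $d$-dimensional manifold with Ricci curvature bounded below
and positive injectivity radius; see \cite[Section~6]{KM} for the heat kernel
estimates.
\end{ex}

\begin{ex}[Stable and stable-like processes]
Rotationally symmetric and relativistic $\alpha$-stable processes on $\R^d$, and
the stable-like processes on $d$-sets of Chen and Kumagai \cite{CK}, have $\nu=d$
and $\beta=\alpha$; see \cite[Section~6]{KM}. If $\alpha<d<2\alpha$, then almost
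surely
\[
\frac d\alpha-1\le\dim\Cut(T)\le\frac d{2\alpha}.
\]
\end{ex}

\begin{ex}[Nested fractals]
Brownian motion on the Sierpi\'nski gasket has $\nu=\log3/\log2$ and
$\beta=\log5/\log2$ \cite{BP}. Thus $\gamma=\log(5/3)/\log2<1$, and
Theorem~\ref{Th2} applies. The process hits every point, and yet with positive
probability
\[
0<\dim\Cut(T)\le\frac{\log3}{2\log5}.
\]
The Vicsek set, with its geodesic metric, is a real tree with $\nu=\log5/\log3$ and
$\beta=\nu+1$ \cite{Ku}. By Theorem~\ref{Th3}, its Brownian motion has no cut
times.
\end{ex}

\begin{ex}[Sierpi\'nski carpets]
Consider a generalized Sierpi\'nski carpet in $\R^n$, $n\ge2$, with length scale
factor $l$ and resistance scale factor $\rho$. Barlow and Bass \cite{BB} prove
sub-Gaussian estimates for its Brownian motion, with $\gamma=\log\rho/\log l$. They
also show that $\rho\le2^{1-n}l$ \cite[Section~5]{BB}, so $\gamma<1$. Hence on
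every generalized carpet, including the standard carpet and the Menger sponge,
Brownian motion has a set of cut times of positive dimension with positive
probability. In terms of the spectral dimension $d_s=2\nu/\beta$, this dimension is
at most $d_s/4$ when $d_s<4$. It is almost surely at least $d_s/2-1$ when
$2<d_s<4$.
\end{ex}

\begin{thebibliography}{99}\small

\bibitem{Ar} D.~G.~Aronson, \emph{Bounds for the fundamental solution of a
parabolic equation}, Bull. Amer. Math. Soc. {\bf73} (1967), 890--896.

\bibitem{BB} M.~T.~Barlow and R.~F.~Bass, \emph{Brownian motion and harmonic
analysis on Sierpinski carpets}, Canad. J. Math. {\bf51} (1999), 673--744.

\bibitem{BP} M.~T.~Barlow and E.~A.~Perkins, \emph{Brownian motion on the
Sierpi\'nski gasket}, Probab. Theory Related Fields {\bf79} (1988), 543--623.

\bibitem{BGS} I.~Benjamini, O.~Gurel-Gurevich and O.~Schramm, \emph{Cutpoints and
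resistance of random walk paths}, Ann. Probab. {\bf39} (2011), 1122--1136.

\bibitem{Bu} K.~Burdzy, \emph{Cut points on Brownian paths}, Ann. Probab. {\bf17}
(1989), 1012--1036.

\bibitem{BL} K.~Burdzy and G.~F.~Lawler, \emph{Nonintersection exponents for
Brownian paths. II}, Ann. Probab. {\bf18} (1990), 981--1009.

\bibitem{CK} Z.-Q.~Chen and T.~Kumagai, \emph{Heat kernel estimates for stable-like
processes on $d$-sets}, Stochastic Process. Appl. {\bf108} (2003), 27--62.

\bibitem{DEK50} A.~Dvoretzky, P.~Erd\H os and S.~Kakutani, \emph{Double points of
paths of Brownian motion in $n$-space}, Acta Sci. Math. Szeged {\bf12} (1950),
75--81.

\bibitem{DEK61} A.~Dvoretzky, P.~Erd\H os and S.~Kakutani, \emph{Nonincrease
everywhere of the Brownian motion process}, Proc. 4th Berkeley Sympos. Math.
Statist. Probab., Vol.~II (1961), 103--116.

\bibitem{FS} P.~J.~Fitzsimmons and T.~S.~Salisbury, \emph{Capacity and energy for
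multiparameter Markov processes}, Ann. Inst. H. Poincar\'e Probab. Statist.
{\bf25} (1989), 325--350.

\bibitem{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda, \emph{Dirichlet forms and
symmetric Markov processes}, 2nd ed., de Gruyter, Berlin, 2011.

\bibitem{GHL} A.~Grigor'yan, J.~Hu and K.-S.~Lau, \emph{Heat kernels on metric
measure spaces and an application to semilinear elliptic equations}, Trans. Amer.
Math. Soc. {\bf355} (2003), 2065--2095.

\bibitem{HH} N.~Halberstam and T.~Hutchcroft, \emph{Most transient random walks
have infinitely many cut times}, Ann. Probab. {\bf51} (2023); arXiv:2203.01540.

\bibitem{JP} N.~James and Y.~Peres, \emph{Cutpoints and exchangeable events for
random walks}, Theory Probab. Appl. {\bf41} (1997), 666--677.

\bibitem{Ku} T.~Kumagai, \emph{Estimates of transition densities for Brownian
motion on nested fractals}, Probab. Theory Related Fields {\bf96} (1993),
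205--224.

\bibitem{KM} K.~Kuwae and T.~Mori, \emph{$L^p$-Kato class measures for symmetric
Markov processes under heat kernel estimates}, arXiv preprint, August 2020.

\bibitem{La91} G.~F.~Lawler, \emph{Intersections of random walks}, Birkh\"auser,
Boston, 1991.

\bibitem{La96} G.~F.~Lawler, \emph{Hausdorff dimension of cut points for Brownian
motion}, Electron. J. Probab. {\bf1} (1996), no.~2.

\bibitem{La98} G.~F.~Lawler, \emph{Strict concavity of the intersection exponent
for Brownian motion in two and three dimensions}, Math. Phys. Electron. J. {\bf4}
(1998), no.~5.

\bibitem{LSW} G.~F.~Lawler, O.~Schramm and W.~Werner, \emph{Values of Brownian
intersection exponents. II. Plane exponents}, Acta Math. {\bf187} (2001),
275--308.

\bibitem{Mo} T.~Mori, \emph{$L^p$-Kato class measures and their relations with
Sobolev embedding theorems for Dirichlet spaces}, J. Funct. Anal. {\bf281} (2021).

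\bibitem{Mu} M.~Murugan, \emph{Diffusions and random walks with prescribed
sub-Gaussian heat kernel estimates}, arXiv:2410.15611.

\bibitem{TW} J.~T.~Tyson and J.-M.~Wu, \emph{Characterizations of snowflake metric
spaces}, Ann. Acad. Sci. Fenn. Math. {\bf30} (2005), 313--336.

\end{thebibliography}
\end{document}
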